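# A short proof of the Wan–Wang equivalence for wreath Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Wang proved that the modules of the wreath Hecke algebra $H_n(G)$ that are semisimple over $G^n$ are equivalent to modules over a direct sum of tensor products of degenerate affine Hecke algebras. We give a short proof, for every finite group and in every characteristic, that uses no PBW theorem. After a change of generators, the remaining defining relators commute with $G^n$ and are permuted by $S_n$. An idempotent corner of the algebra can then be read off from the presentation. We also derive the cyclotomic equivalence, the classification of simple modules, the branching rule and its crystal interpretation.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb F$ be an algebraically closed field of characteristic $p\ge 0$, let $G$ be a finite group, and put $G_n=G^n\rtimes S_n$. Write $h^{(a)}$ for $h\in G$ placed in the $a$-th factor of $G^n$. Set $s_a=(a\ \,a{+}1)$ and
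$$t_{ab}=\sum_{h\in G}h^{(a)}(h^{-1})^{(b)}\qquad(a\ne b).$$
The *wreath Hecke algebra* $H=H_n(G)$ is generated by $\mathbb FG_n$ and $x_1,\dots,x_n$, subject to
$$gx_a=x_ag\ \ (g\in G^n),\qquad s_ax_b=x_bs_a\ \ (b\ne a,a+1),\qquad s_ax_a=x_{a+1}s_a-t_{a,a+1},\tag{1}$$
$$[x_a,x_b]=0.\tag{2}$$
We write "mod" for finite-dimensional modules. The full subcategory $H\text{-mod}^s$ consists of those that are semisimple over $G^n$.

The element $\tau_{ab}=t_{ab}\,(a\,b)$ is the sum of the distinct $G^n$-conjugates of the transposition $(a\,b)$. Letting $G_n$ act on $\{1,\dots,n\}$ through $S_n$, we therefore have
$$\tau_{ab}=\tau_{ba},\qquad w\tau_{ab}w^{-1}=\tau_{w(a)w(b)}\qquad(w\in G_n).\tag{3}$$
In particular, $\tau_{ab}$ commutes with $G^n$.

Let $V_1,\dots,V_r$ be the simple $\mathbb FG$-modules. The group $G_2$ acts on $V_k\otimes V_k$, with $s_1$ acting as the flip $P$. By Schur's lemma for $G^2$, the element $\tau_{12}$ acts by a scalar $c_k\in\mathbb F$. That is,
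$$t_{12}=c_kP\quad\text{on }V_k\otimes V_k.\tag{4}$$

For $c\in\mathbb F$, let $H_m^c$ be generated by $\mathbb FS_m$ and commuting elements $y_1,\dots,y_m$, subject to
$$s_ay_b=y_bs_a\ \ (b\neq a,a+1),\qquad s_ay_a=y_{a+1}s_a-c.$$
Thus $H_m^0=\mathbb F[y_1,\dots,y_m]\rtimes S_m$. For $c\ne0$, it is the degenerate affine Hecke algebra, with standard generators $y_a/c$. Wan and Wang use these rescaled generators.

Let $\nu=(\nu_1,\dots,\nu_r)$ run over the $r$-tuples of nonnegative integers with sum $n$. Each $\nu$ divides $\{1,\dots,n\}$ into consecutive blocks, with Young subgroup $S_\nu$. Put
$$A_\nu=H^{c_1}_{\nu_1}\otimes\dots\otimes H^{c_r}_{\nu_r},\qquad A=\bigoplus_\nu A_\nu,\qquad V_\nu=V_1^{\otimes\nu_1}\otimes\dots\otimes V_r^{\otimes\nu_r}.$$
Number the polynomial generators of $A_\nu$ consecutively as $y_1,\dots,y_n$. For $w\in S_\nu$, let $P_w$ be the corresponding permutation of the tensor factors of $V_\nu$. Let $K_\nu\subseteq H$ be the subalgebra generated by $G^n$, $S_\nu$ and the $x_a$.

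For $M\in H\text{-mod}^s$ and $U=\bigoplus_\nu U_\nu\in A\text{-mod}$, set
$$\mathcal F(M)=\bigoplus_\nu \operatorname{Hom}_{G^n}(V_\nu,M),\qquad \mathcal G(U)=\bigoplus_\nu H\otimes_{K_\nu}(V_\nu\otimes U_\nu).$$
The action of $A_\nu$ on $\operatorname{Hom}_{G^n}(V_\nu,M)$ and the action of $K_\nu$ on $V_\nu\otimes U_\nu$ are given, respectively, by
$$w\cdot\phi=w\circ\phi\circ P_w^{-1},\qquad y_a\cdot\phi=x_a\circ\phi,\tag{5}$$
$$g\mapsto g\otimes1,\qquad w\mapsto P_w\otimes w,\qquad x_a\mapsto1\otimes y_a.\tag{6}$$

**Main Theorem** (Wan–Wang [WW, Theorem 3.9]). *Formulas (5) and (6) define module structures, and $\mathcal F$ and $\mathcal G$ are mutually inverse equivalences between $H\text{-mod}^s$ and $A\text{-mod}$.*

### 1.2 Previous proofs

The proof in [WW] rests on the PBW theorem for $H$ (Theorem 2.8 there). That theorem is proved with a polynomial representation, whose relations are checked by what the authors call a "direct yet lengthy computation". It supplies a presentation of $K_\nu$ and ensures that induced modules do not collapse. The equivalence is then assembled from Lemmas 3.1, 3.4 and 3.5 and Propositions 3.6–3.8. The cyclotomic version needs a further argument with coset representatives (Lemmas 5.10 and 5.11, Theorem 5.12).

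Savage [Sa] extended the theorem to Frobenius superalgebras, by methods inspired by [WW]. Mathas and Stroppel [MS] build on these works to classify simple modules in a still wider setting. Both papers first prove a basis theorem.

For cyclic $G$ with $p\nmid|G|$ there are other approaches. Cui [Cu] and Rostam [Ro] identify the cyclotomic quotients with sums of matrix algebras, in analogy with the theorem of Lusztig and Jacon–Poulain d'Andecy [JP] for Yokonuma–Hecke algebras. Calvert [Ca] gives a Drinfeld-type presentation and a Morita equivalence for the affine algebra over $\mathbb C$. Gandhi [Ga] proves a related decomposition of Heisenberg categories for direct sums of Frobenius algebras.

The argument of [WW] is the simplest I know that covers every $G$ and every $p$.

### 1.3 What is new

The contribution is the proof in Section 2. It consists of one commutator identity and one computation of an idempotent corner.

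- It uses no basis theorem, either for $H$ or for $H^c_m$. It also needs no polynomial representation, coset representatives or dimension counts.
- Its only outside inputs are Wedderburn theory, Schur's lemma, tensor–Hom adjunction, and the Morita equivalence given by a full idempotent.
- Adding one family of relators proves the cyclotomic version, for every polynomial and every characteristic.

Both devices have precedents. Generators permuted by $S_n$ go back to Drinfeld [Dr]. For $G=1$ the form used here appears in [KN], and for cyclic $G$ compare [Ca]. The elements $\xi_b$ below are the Jucys–Murphy elements of Pushkarev and Wang (see [WW, §2.2]). Cutting a skew group algebra and its relations by an idempotent is the method of Crawley-Boevey–Holland [CH] and Gan–Ginzburg [GG] for deformed preprojective algebras. To my knowledge, these devices have not previously been combined to prove the Main Theorem.

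## 2. Proof of the Main Theorem

### 2.1 A change of generators

Let $T=\mathbb F\langle z_1,\dots,z_n\rangle$ be the free algebra. A group $W$ acting on $\{1,\dots,n\}$ acts on $T$ by permuting the generators, and we form the skew group algebra $T\rtimes W$.

For $a\neq b$, define $\tau^\nu_{ab}\in\mathbb FS_\nu$ to be $c_k\,(a\,b)$ if $a$ and $b$ both lie in the $k$-th block, and $0$ if they lie in different blocks. These elements satisfy (3) for $w\in S_\nu$.

**Lemma 1.** *The substitution $x_b=z_b+\sum_{a<b}\tau_{ab}$ identifies $H$ with the quotient of $T\rtimes G_n$ by the relators*
$$\rho_{ab}=[z_a,z_b]+(z_a-z_b)\tau_{ab}\qquad(a\ne b).$$
*Likewise, $y_b=z_b+\sum_{a<b}\tau^\nu_{ab}$ identifies $A_\nu$ with the quotient of $T\rtimes S_\nu$ by the relators $\rho^\nu_{ab}=[z_a,z_b]+(z_a-z_b)\tau^\nu_{ab}$.*

*Proof.* Put $\xi_b=\sum_{a<b}\tau_{ab}$. By (3), $\xi_b$ commutes with $G^n$, and with $s_a$ when $b\ne a,a+1$. Also $s_a\xi_as_a=\xi_{a+1}-\tau_{a,a+1}$. Thus the $\xi_b$ satisfy (1) in place of the $x_b$.

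In terms of $z_b=x_b-\xi_b$, relations (1) therefore say exactly that $wz_bw^{-1}=z_{w(b)}$ for $w\in G_n$. So (1) alone presents $T\rtimes G_n$.

Work in this algebra and let $a<b$. By (1), $x_b$ commutes with $G^n$ and $S_{b-1}$, hence with $\xi_a$. Moreover, $z_a$ commutes with $\tau_{jb}$ for $j\neq a$. Hence
$$[x_a,x_b]=[z_a,x_b]=[z_a,\,z_b+\tau_{ab}]=\rho_{ab}.$$
Since $\rho_{ba}=-\rho_{ab}$, this proves the first assertion.

The algebra $A_\nu$ has the same presentation (1)–(2), with $S_\nu$ in place of $G_n$ and $\tau^\nu_{a,a+1}s_a$ in place of $t_{a,a+1}$ for $s_a\in S_\nu$. The same argument applies. ∎

### 2.2 The corner

Let $B=\mathbb FG/\operatorname{rad}\mathbb FG=\prod_k\operatorname{End}(V_k)$. The kernel $N$ of $\mathbb FG^n\to B^{\otimes n}$ is the radical of $\mathbb FG^n$, because $N$ is nilpotent and $B^{\otimes n}$ is a product of matrix algebras. Therefore
$$H\text{-mod}^s=\bar H\text{-mod},\qquad\text{where }\bar H=H/HNH.$$
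By Lemma 1, $\bar H=R/I$, where
$$R=(T\otimes B^{\otimes n})\rtimes S_n$$
and $I$ is the ideal generated by the $\rho_{ab}$.

Choose a rank-one idempotent $\epsilon_k\in\operatorname{End}(V_k)\subseteq B$ for each $k$. For a word $\mathbf i\in\{1,\dots,r\}^n$, put $e_{\mathbf i}=\epsilon_{i_1}\otimes\dots\otimes\epsilon_{i_n}$. This gives one rank-one idempotent in each matrix factor of $B^{\otimes n}$, so
$$e_{\mathbf i}B^{\otimes n}e_{\mathbf j}=\delta_{\mathbf i\mathbf j}\,\mathbb Fe_{\mathbf i},\qquad we_{\mathbf i}w^{-1}=e_{w\mathbf i}\quad(w\in S_n).\tag{7}$$
Write $e_\nu$ for the idempotent of the word $1^{\nu_1}2^{\nu_2}\cdots r^{\nu_r}$, and let $e=\sum_\nu e_\nu$.

**Proposition 2.** *We have $\bar He\bar H=\bar H$. There is an isomorphism $A\cong e\bar He$ given on $A_\nu$ by $w\mapsto we_\nu$ and $y_b\mapsto x_be_\nu$.*

*Proof.* Every word can be sorted, so $ReR$ contains every $e_{\mathbf i}$. It therefore contains $B^{\otimes n}$, and in particular $1$. This proves the first claim. Since $e\bar He=eRe/eIe$, it remains to compute these two corners.

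*The corner of $R$.* As a vector space, $R=T\otimes B^{\otimes n}\otimes\mathbb FS_n$. By (7), $e_\mu B^{\otimes n}we_\nu$ equals $\mathbb Fwe_\nu$ if $\mu=\nu$ and $w\in S_\nu$, and is zero otherwise. As $T$ commutes with $B^{\otimes n}$, we obtain
$$eRe=\bigoplus_\nu(T\rtimes S_\nu)e_\nu\;\cong\;\bigoplus_\nu T\rtimes S_\nu.\tag{8}$$

*The corner of $I$.* By (3), the $\rho_{ab}$ commute with $B^{\otimes n}$ and are permuted under conjugation by $S_n$. Hence $I=\sum_{a\ne b}R\,\rho_{ab}\,T$. Both $\rho_{ab}$ and $T$ commute with $e$, so
$$eIe=\sum_{a\neq b}(eRe)(\rho_{ab}e)(Te).\tag{9}$$
Thus $eIe$ is the ideal of $eRe$ generated by the elements $\rho_{ab}e_\nu$.

*The relators.* Since $\tau_{ab}$ commutes with $e_{\mathbf i}$,
$$\tau_{ab}e_{\mathbf i}=e_{\mathbf i}\,t_{ab}\,e_{(a\,b)\mathbf i}\,(a\,b)=\begin{cases}c_k\,(a\,b)\,e_{\mathbf i}&\text{if }i_a=i_b=k,\\[2pt]0&\text{if }i_a\ne i_b.\end{cases}\tag{10}$$
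The second case follows from (7). The first follows from (4), since $P$ fixes the image of $\epsilon_k\otimes\epsilon_k$ pointwise.

In particular $\tau_{ab}e_\nu=\tau^\nu_{ab}e_\nu$. So (8) sends $\rho_{ab}e_\nu$ to $\rho^\nu_{ab}$, and sends $x_be_\nu$ to $z_b+\sum_{a<b}\tau^\nu_{ab}$. The second half of Lemma 1 now gives the stated isomorphism. ∎

Equation (9) takes the place of the PBW theorem: it shows that the corner satisfies no relations beyond those of $A$.

### 2.3 The functors

Since $\bar He\bar H=\bar H$, Morita theory says that $M\mapsto eM$ is an equivalence from $\bar H$-modules to modules over $e\bar He\cong A$. Writing $1=\sum_j u_jeu_j'$ gives $M=\sum_ju_jeM$. So $M$ is finite-dimensional if and only if $eM$ is.

*This equivalence is $\mathcal F$.* Let $v_\nu$ span $e_\nu V_\nu$. Since $V_\nu\cong B^{\otimes n}e_\nu$, evaluation at $v_\nu$ is a natural bijection
$$\operatorname{Hom}_{G^n}(V_\nu,M)\to e_\nu M.$$
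Since $P_wv_\nu=v_\nu$ for $w\in S_\nu$, it carries the operators (5) to the actions of $we_\nu$ and $x_ae_\nu$. Hence (5) is an $A_\nu$-action and $\mathcal F(M)\cong eM$.

*Its inverse is $\mathcal G$.* Any $U\in A\text{-mod}$ is isomorphic to some $\mathcal F(M')$. The evaluation map $V_\nu\otimes\operatorname{Hom}_{G^n}(V_\nu,M')\to M'$ is injective by Schur's lemma, and it carries the operators (6) to the actions of $g$, $w$ and $x_a$. So (6) makes $V_\nu\otimes U_\nu$ a $K_\nu$-module.

By Lemma 1, $x_aw-wx_{w^{-1}(a)}$ lies in the span of $G_n$ for $w\in S_n$. Hence $\sum_{w\in S_n}wK_\nu$ is a left ideal containing $1$, and so equals $H$. Thus $\mathcal G(U)$ is the sum of the finitely many subspaces $w\otimes(V_\nu\otimes U_\nu)$. Each is a finite-dimensional semisimple $G^n$-module, so $\mathcal G(U)\in H\text{-mod}^s$.

Finally, for $M\in H\text{-mod}^s$, tensor–Hom adjunction and (5)–(6) give natural isomorphisms
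$$\operatorname{Hom}_H(\mathcal GU,M)\cong\bigoplus_\nu\operatorname{Hom}_{K_\nu}(V_\nu\otimes U_\nu,M)\cong\operatorname{Hom}_A(U,\mathcal FM).$$
A left adjoint of an equivalence is its inverse. This proves the Main Theorem. ∎

## 3. The other main results of Wan and Wang

### 3.1 Cyclotomic quotients

For a polynomial $f$ over $\mathbb F$, put $H_n^f(G)=H/(f(x_1))$ and $H^{c,f}_m=H^c_m/(f(y_1))$. In rank zero, both algebras are $\mathbb F$.

**Corollary 3.** *For every $f$ and every $p$, the functor $\mathcal F$ restricts to an equivalence*
$$H_n^f(G)\text{-mod}^s\;\simeq\;\Big(\bigoplus_\nu H^{c_1,f}_{\nu_1}\otimes\dots\otimes H^{c_r,f}_{\nu_r}\Big)\text{-mod}.$$

*Proof.* We have $x_1=z_1$, and all the $z_a$ are conjugate. So passing to the quotient adds $f(z_1),\dots,f(z_n)$ to the relators $\rho_{ab}$. The new relators also commute with $B^{\otimes n}$ and are permuted by $S_n$, so (9) applies to the enlarged list.

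The corner is therefore $\bigoplus_\nu A_\nu/(f(z_1),\dots,f(z_n))$. In $A_\nu$, the $z_a$ of one block are conjugate, and $z_a=y_a$ when $a$ is first in its block. This is the algebra in the statement, and Morita theory applies as before. ∎

This is [WW, Theorem 5.12] when $0<p\nmid|G|$ and the roots of $f$ lie in $\mathbb F_p$. Other characteristics are sketched in Remarks 5.14 and 5.18 there.

### 3.2 Simple modules

For $L_k\in H^{c_k}_{\nu_k}\text{-mod}$, put $D(L_1,\dots,L_r)=\mathcal G(L_1\otimes\dots\otimes L_r)$.

**Corollary 4** ([WW, Theorem 4.4]). *As $\nu$ varies and the $L_k$ run over simple modules, the $D(L_1,\dots,L_r)$ form a complete irredundant list of the simple $H$-modules.*

*Proof.* The nilpotent ideal $N\subset\mathbb FG^n$ commutes with the $x_a$ and is normalised by $G_n$. So $HN=NH$ is a nilpotent ideal of $H$, and it kills every simple module. By Proposition 2, simple $H$-modules therefore correspond to simple $A$-modules.

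The symmetric polynomials in the $y_a$ are central in $H^c_m$, since $s_a$ commutes with $y_a+y_{a+1}$ and $y_ay_{a+1}$. Thus $A_\nu$ is a finite module over a finitely generated central subalgebra, and its simple modules are finite-dimensional. As $\mathbb F$ is algebraically closed, they are exactly the outer tensor products of simple modules of the factors. ∎

### 3.3 The branching rule

Let $n\geq1$ and $M\in H_n(G)\text{-mod}^s$. Put $E_kM=\epsilon_k^{(n)}M\cong\operatorname{Hom}_G(V_k,M)$, where $G$ is the last factor of $G^n$. This is an object of $H_{n-1}(G)\text{-mod}^s$ with an endomorphism $x_n$. The restriction of $M$ to $H_{n-1}(G)\otimes H_1(G)$ is
$$\operatorname{res}M\cong\bigoplus_kE_kM\otimes V_k.\tag{11}$$

**Lemma 5.** *Suppose $\nu_k>0$, and let $\mu$ be obtained from $\nu$ by lowering $\nu_k$ by one. Then $e_\mu E_kM$ is naturally isomorphic to the restriction of $e_\nu M$ from $A_\nu$ to $A_\mu$. Under this isomorphism, $x_n$ corresponds to the last polynomial generator of the $k$-th factor of $A_\nu$.*

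*Proof.* We have $e_\mu E_kM=e_{\mathbf i}M$ for the word $\mathbf i=1^{\mu_1}\cdots r^{\mu_r}k$. By (10),
$$x_be_{\mathbf i}=\Big(z_b+c_{i_b}\sum_{a<b,\ i_a=i_b}(a\,b)\Big)e_{\mathbf i}.$$
Let $w\in S_n$ sort $\mathbf i$ while keeping equal letters in their original order. The formula gives $w(x_be_{\mathbf i})w^{-1}=x_{w(b)}e_\nu$ for all $b$. Conjugation by $w$ is the standard embedding $S_\mu\to S_\nu$, and $w(n)$ is the last position of the $k$-th block. So multiplication by $w$ is the required isomorphism. ∎

For a simple $H^c_m$-module $L$ and $\alpha\in\mathbb F$, let $\tilde e_\alpha L$ be the $H^c_{m-1}$-socle of the generalised $\alpha$-eigenspace of $y_m$. Let $V_k(\alpha)$ be the $H_1(G)$-module $V_k$ on which the polynomial generator acts by $\alpha$. When $c_k\neq0$, the eigenvalue label used in [WW] is $\alpha/c_k$.

**Corollary 6** ([WW, Theorem 4.11]). *For simple modules $L_1,\dots,L_r$,*
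$$\operatorname{soc}\operatorname{res}D(L_1,\dots,L_r)\cong\bigoplus_{k:\,\nu_k>0}\ \bigoplus_{\alpha\in\mathbb F}D(L_1,\dots,\tilde e_\alpha L_k,\dots,L_r)\otimes V_k(\alpha).$$

*Proof.* Equivalences preserve socles, also for modules equipped with an endomorphism. So does the outer tensor product with a finite-dimensional simple module. By (11) and Lemma 5, it therefore suffices to find the socle of a simple $H^c_m$-module $L$ over $H^c_{m-1}\otimes\mathbb F[y_m]$.

By Schur's lemma, $y_1+\dots+y_m$ is scalar on $L$, and $y_1+\dots+y_{m-1}$ is scalar on each simple $H^c_{m-1}$-submodule. Hence $y_m$ is scalar on each such submodule. It is also scalar on each simple $H^c_{m-1}\otimes\mathbb F[y_m]$-submodule. So the two algebras have the same simple submodules in $L$. The socle is thus $\bigoplus_\alpha\tilde e_\alpha L$, with $y_m$ acting on $\tilde e_\alpha L$ by $\alpha$. ∎

### 3.4 Crystals

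Assume now that $0<p\nmid|G|$, and let $f(x)=\prod_{j\in\mathbb F_p}(x-j)^{\lambda_j}$.

The multiplication map $\operatorname{End}V_k\otimes\operatorname{End}V_k\to\operatorname{End}V_k$ sends $t_{12}$ to $|G|$ and $P$ to $\dim V_k$. By (4), $c_k\dim V_k=|G|$, so $c_k\in\mathbb F_p^\times$. Rescaling the $y_a$ therefore identifies $H_m^{c_k,f}$ with the degenerate cyclotomic Hecke algebra $\mathcal H_m^{\lambda[k]}$. Here $\lambda[k]$ is the dominant weight of $\widehat{\mathfrak{sl}}_p$ with $\langle h_j,\lambda[k]\rangle=\lambda_{jc_k}$.

As in [WW], we quote the case $G=1$.

> **Theorem** [Kl, Theorem 9.5.1]. Let $\Lambda$ be a dominant integral weight. The space $\bigoplus_m\mathbb C\otimes K_0(\mathcal H^\Lambda_m\text{-mod})$ is the irreducible highest weight $\widehat{\mathfrak{sl}}_p$-module $\mathbf L(\Lambda)$. The Chevalley generators act by $j$-restriction and its left adjoint, $j$-induction. The simple modules form the crystal $\mathbf B(\Lambda)$, with Kashiwara operators given by the socle of $j$-restriction and the head of $j$-induction.

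For $M\in H_n^f(G)\text{-mod}$, let $E_{j,k}M$ be the generalised $jc_k$-eigenspace of $x_n$ on $E_kM$. Let $F_{j,k}$ be the left adjoint of $E_{j,k}$. These are the functors of [WW, Definition 5.8]. Indeed, their restriction functor removes $jc_k$ from the multiset of eigenvalues of $x_1,\dots,x_n$, and their induction functor is its left adjoint by Frobenius reciprocity.

**Corollary 7** ([WW, Theorem 5.16]). *With the $E_{j,k}$ and $F_{j,k}$ as Chevalley generators,*
$$\bigoplus_n\mathbb C\otimes K_0(H_n^f(G)\text{-mod})\cong\mathbf L(\lambda[1])\otimes\dots\otimes\mathbf L(\lambda[r])$$
*as $\widehat{\mathfrak{sl}}_p^{\oplus r}$-modules. The modular branching graph is the crystal graph of this irreducible module.*

*Proof.* By Corollary 3, the Grothendieck group is the tensor product of those of the $r$ towers $(\mathcal H_m^{\lambda[k]})_{m\ge0}$. By Lemma 5, $E_{j,k}$ corresponds to $j$-restriction in the $k$-th factor. By uniqueness of adjoints, $F_{j,k}$ corresponds to $j$-induction in that factor. By Corollary 6, the branching graph is the Cartesian product of the $r$ branching graphs. Now apply the quoted theorem to each factor. ∎
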